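\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\qed\par\bigskip}

\begin{document}

\title{Commuting permutations and the Bachiller-Ced\'o solutions of the
Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of Bachiller
and Ced\'o which attaches solutions $(X^n,r^{(n)})$ to every involutive
non-degenerate set-theoretic solution $(X,r)$ of the Yang-Baxter
equation, finite or infinite. To be a solution means that certain maps
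from a group to itself are commuting permutations, and the maps belonging
to $X^n$ are products of those belonging to $X$.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation goes back to the work of Yang \cite{Yang} and
Baxter \cite{Baxter} in mathematical physics, and the study of its
set-theoretic version was proposed by Drinfeld \cite{Drinfeld}. In this
version one looks for a set $X$ and a map
$$
r\colon X^2\longrightarrow X^2,\qquad r(x,y)=(\sigma_x(y),\gamma_y(x)),
$$
for which $r_{12}=r\times\id_X$ and $r_{23}=\id_X\times r$ satisfy the
braid relation
$$
r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.
$$
We call $(X,r)$ a \emph{solution of the YBE} if, in addition, $r$ is
involutive ($r^2=\id$), left non-degenerate (all the $\sigma_x$ are
bijective) and right non-degenerate (all the $\gamma_y$ are bijective).
The set $X$ may be infinite. The permutation group of a solution is
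$\mathcal{G}(X,r)=\langle\sigma_x : x\in X\rangle\leq\sym_X$.

Ced\'o, Jespers and del R\'{\i}o \cite{CJR} asked for the solutions with a
prescribed permutation group, and showed how to pass from a solution on
$X$ to one on $X^2$. Bachiller and Ced\'o \cite{BC} extended this to every
power $X^n$; their main result is Theorem~\ref{main} below. They embed $X$
in a left brace, rewrite their recursive formulas inside it, and then
verify in turn the braid relation and the injectivity and surjectivity
needed for right non-degeneracy. The later and more general construction
of \cite{BCJ} also depends on braces.

A second proof can be assembled from the well-known extension of a
braiding to words (see \cite{LYZ,GM} and \cite[Sections 3 and 6]{LV}). One
crosses two words of length $n$ by applying $r$ a total of $n^2$ times,
and deduces the braid relation from the action of the braid group on
$X^{3n}$. One must then follow the letters through the crossings to get
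non-degeneracy, and identify the resulting map with the one in \cite{BC},
for instance by \cite[Proposition 6.2]{LV}.

Our purpose is to give a proof which needs neither braces nor the
extension of $r$ to words. All the axioms of a solution are expressed by
one condition: the maps
$$
A_a(g)=g\,\sigma_{g^{-1}(a)}\qquad(a\in X)
$$
are commuting permutations of the set $\sym_X$. Directly from the
definition of $r^{(n)}$, each of the corresponding maps for $X^n$ is a
product $A_{a_n}\cdots A_{a_1}$. Products of commuting permutations are
commuting permutations, so the braid relation and right non-degeneracy
follow together.

The tools have earlier sources. Lemma~\ref{standard} is the standard
description of solutions due to Etingof, Schedler and Soloviev
\cite[Proposition 2.2]{ESS} and Rump \cite{Rump05}. The change of
variables $J$ used below is, up to reversing the order of the
coordinates, that of \cite[Proposition 1.7]{ESS}; it is called the guitar
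map in \cite{LV} and also occurs in Dehornoy's RC-calculus
\cite{Dehornoy}. For a solution, the restriction of $A_a$ to
$\mathcal{G}(X,r)$ is the translation $g\mapsto g+\sigma_a$ in Rump's
brace structure \cite{Rump07}. The commutation of such maps underlies the
construction of the bijective cocycle in \cite[Section 2.3]{ESS} and the
description of the sum by Cayley graphs in \cite{BEFM}. What we add is the
use of these maps as a test for being a solution, and their factorization
for $X^n$.

Section~\ref{prelim} contains the test. In Section~\ref{powers} we deduce
the theorem and recover the permutation group of $(X^n,r^{(n)})$. Every
result that we use, including Lemma~\ref{standard}, is proved here.

\section{Preliminaries about solutions}\label{prelim}

Let $G$ be a group acting faithfully on a set $Y$, and let
$x\mapsto\sigma_x$ be an arbitrary map from $Y$ to $G$. Define
$r\colon Y^2\to Y^2$ by $r(x,y)=(x',y')$, where $x'$ and
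$y'=\gamma_y(x)$ are determined by
\begin{equation}\label{defr}
x'=\sigma_x(y),\qquad x=\sigma_{x'}(y').
\end{equation}
This map is left non-degenerate, and it is involutive because
(\ref{defr}) is symmetric in $(x,y)$ and $(x',y')$. Conversely, by
involutivity, every solution of the YBE on $Y$ has this form with
$G=\sym_Y$. We first recall when $r$ is a solution.

\begin{lemma}[\cite{ESS,Rump05}]\label{standard}
The pair $(Y,r)$ is a solution of the YBE if and only if
\begin{itemize}
\item[(a)] $\sigma_x\sigma_y=\sigma_{x'}\sigma_{y'}$ for all $x,y\in Y$,
and
\item[(b)] the map $T\colon Y\to Y$, $T(x)=\sigma_x^{-1}(x)$, is
bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(Y,r)$ be a solution. The first component of the braid relation is
(a). If $T(x)=y$, then (\ref{defr}) gives $r(x,y)=(x,y)$, so
$\gamma_y(x)=y$. If $\gamma_y(x)=y$, then $r(x',y)=(x,y)$, so
$\gamma_y(x')=\gamma_y(x)$; hence $x'=x$, that is, $T(x)=y$. Thus
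$\gamma_y^{-1}(y)$ is the unique preimage of $y$ under $T$, and (b) holds.

Now assume (a) and (b). By (\ref{defr}) and (a), the bijection
$$
(x,y,z)\longmapsto(x,\ \sigma_x(y),\ \sigma_x\sigma_y(z))
$$
of $Y^3$ sends $r_{12}(x,y,z)$ to $(\sigma_x(y),x,\sigma_x\sigma_y(z))$
and $r_{23}(x,y,z)$ to $(x,\sigma_x\sigma_y(z),\sigma_x(y))$. So it
conjugates $r_{12}$ and $r_{23}$ to the two swaps of adjacent coordinates,
which satisfy the braid relation. Finally,
$T(y')=\sigma_{y'}^{-1}\sigma_{x'}^{-1}(x)=\sigma_y^{-1}\sigma_x^{-1}(x)$,
so $\gamma_y=T^{-1}\sigma_y^{-1}T$ is bijective.
\end{proof}

For $a\in Y$, define $A_a\colon G\to G$ by $A_a(g)=g\sigma_{g^{-1}(a)}$.
In other words,
\begin{equation}\label{defA}
A_a(g)=g\sigma_x\quad\text{whenever}\quad a=g(x).
\end{equation}

\begin{proposition}\label{test}
The pair $(Y,r)$ is a solution of the YBE if and only if the maps $A_a$,
for $a\in Y$, are pairwise commuting permutations of $G$.
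\end{proposition}

\begin{proof}
Let $g\in G$. As $(x,y)$ runs through $Y^2$, so does
$(a,b)=(g(x),g(x'))$. By (\ref{defr}), $b=g\sigma_x(y)$ and
$a=g\sigma_{x'}(y')$, so (\ref{defA}) gives
$$
A_bA_a(g)=g\sigma_x\sigma_y,\qquad A_aA_b(g)=g\sigma_{x'}\sigma_{y'}.
$$
Hence the maps commute if and only if (a) holds.

Given $a\in Y$ and $h\in G$, consider the pairs $(g,x)\in G\times Y$ with
$g(x)=a$ and $g\sigma_x=h$. Eliminating $x=g^{-1}(a)$ leaves the equation
$A_a(g)=h$, while eliminating $g=h\sigma_x^{-1}$ leaves $T(x)=h^{-1}(a)$.
So the fibre of $A_a$ over $h$ is in bijection with the fibre of $T$ over
$h^{-1}(a)$. Hence all the $A_a$ are bijective if and only if (b) holds.
\end{proof}

\section{Solutions on Cartesian powers}\label{powers}

Fix a solution $(X,r)$ of the YBE, with
$r(x,y)=(\sigma_x(y),\gamma_y(x))$, and an integer $n\geq1$. For
$\ox=(x_1,\dots,x_n)\in X^n$, put
$$
\sigma_{\ox}=\sigma_{x_1}\cdots\sigma_{x_n},\qquad
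J(\ox)=\big(x_1,\ \sigma_{x_1}(x_2),\ \dots,\
\sigma_{x_1}\cdots\sigma_{x_{n-1}}(x_n)\big).
$$
The map $J\colon X^n\to X^n$ is bijective, since an equation
$J(\ox)=(a_1,\dots,a_n)$ is solved uniquely for $x_1,\dots,x_n$ in this
order. Conjugating the diagonal action by $J$, we obtain a faithful action
of $\sym_X$ on $X^n$:
$$
\psi(g)=J^{-1}\circ(g\times\cdots\times g)\circ J\qquad(g\in\sym_X).
$$
(This is the monomorphism $\psi$ which is defined recursively in
\cite{BC}.)

\begin{theorem}[Bachiller and Ced\'o \cite{BC}]\label{main}
For $\ox,\oy\in X^n$, let $f_{\ox}(\oy)=(h_1,\dots,h_n)$, where
$h_1=\sigma_{x_1}\cdots\sigma_{x_n}(y_1)$ and
$$
h_j=\sigma_{h_{j-1}}^{-1}\cdots\sigma_{h_1}^{-1}\,
\sigma_{x_1}\cdots\sigma_{x_n}\,
\sigma_{y_1}\cdots\sigma_{y_{j-1}}(y_j)\qquad(2\leq j\leq n).
$$
Every $f_{\ox}$ is a permutation of $X^n$, and
$$
r^{(n)}(\ox,\oy)=\big(f_{\ox}(\oy),\ f^{-1}_{f_{\ox}(\oy)}(\ox)\big)
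$$
defines a solution $(X^n,r^{(n)})$ of the YBE.
\end{theorem}

\begin{proof}
The recursion can be written as
$$
\sigma_{h_1}\cdots\sigma_{h_{j-1}}(h_j)=
\sigma_{\ox}\,\sigma_{y_1}\cdots\sigma_{y_{j-1}}(y_j)
\qquad(1\leq j\leq n),
$$
which says that $f_{\ox}=\psi(\sigma_{\ox})$. So $f_{\ox}$ is bijective,
and $r^{(n)}$ is the map (\ref{defr}) for the group $G=\sym_X$ acting on
$Y=X^n$ through $\psi$, with $\ox\mapsto\sigma_{\ox}$. We now have two
families of maps on the same group $G$: the $A_a$ coming from $X$, and the
$A_{\ox}$ coming from $X^n$.

Let $J(\ox)=(a_1,\dots,a_n)$. Given $g\in G$, write $\ox=\psi(g)(\oy)$, so
that $A_{\ox}(g)=g\sigma_{y_1}\cdots\sigma_{y_n}$. By the definition of
$\psi$, we have $a_j=g\sigma_{y_1}\cdots\sigma_{y_{j-1}}(y_j)$ for every
$j$. Hence, by (\ref{defA}), $A_{a_j}$ sends
$g\sigma_{y_1}\cdots\sigma_{y_{j-1}}$ to
$g\sigma_{y_1}\cdots\sigma_{y_j}$. Since the $a_j$ do not depend on $g$,
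$$
A_{\ox}=A_{a_n}\cdots A_{a_1}.
$$
By Proposition~\ref{test} for $X$, the $A_a$ are commuting permutations of
$G$. Therefore so are their products $A_{\ox}$, and
Proposition~\ref{test} for $X^n$ shows that $(X^n,r^{(n)})$ is a solution
of the YBE.
\end{proof}

The equality $f_{\ox}=\psi(\sigma_{\ox})$ also determines the permutation
group, by the same argument as in \cite{BC}.

\begin{proposition}[\cite{BC}]
The group $\mathcal{G}(X^n,r^{(n)})$ is isomorphic to the subgroup
$H=\langle\sigma_{\ox} : \ox\in X^n\rangle$ of $\mathcal{G}(X,r)$.
Moreover, $H=\mathcal{G}(X,r)$ in each of the following cases:
\begin{enumerate}
\item some $\sigma_z$, with $z\in X$, is the identity;
\item $\mathcal{G}(X,r)$ is finite, of order coprime to $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $f_{\ox}$ generate $\psi(H)$, and $\psi$ is injective. Let
$x\in X$. In the first case, $\sigma_x=\sigma_x\sigma_z^{n-1}\in H$. In
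the second, $n$ is coprime to the order of $\sigma_x$, so $\sigma_x$ is a
power of $\sigma_x^n\in H$.
\end{proof}

\end{document}
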